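\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Lt}{\mathtt{Lt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\QT}{\operatorname{QT}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ov}{\overline}
\newcommand{\SM}{\setminus}
\newcommand{\I}{\infty}

\title[Permanence for the tracial Rokhlin property]{A Short Proof of the
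Permanence Theorem for Compact Group Actions with the Tracial Rokhlin
Property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mohammadkarimi and Phillips on fixed
point algebras and crossed products of compact group actions which have the
tracial Rokhlin property with comparison. It covers simplicity, Property~(SP),
tracial rank zero and one, the Popa property, tracial $\cZ$-stability,
$\cZ$-stability in the nuclear case, infiniteness, pure infiniteness, and the
radius of comparison. The fixed point algebra is handled by one averaging
estimate, and the crossed product by an identity for characters. Only one of
the three comparison conditions in the definition is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S_Intro}

Rokhlin properties of a group action serve to move structure from a C*-algebra
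to its fixed point algebra and its crossed product. For compact groups, the
Rokhlin property is due to Hirshberg and Winter~\cite{HW}, and many of its
consequences were found by Gardella \cite{Ga17, Ga19}. For finite groups,
Phillips~\cite{Ph11} introduced the more flexible tracial Rokhlin property, in
which the Rokhlin tower may miss a small projection. Mohammadkarimi and
Phillips~\cite{MP} combined the two ideas in the tracial Rokhlin property with
comparison (Definition~\ref{D_TRPC} below). Their main results, in Sections 3
and~4 of~\cite{MP}, can be collected as follows.

\begin{thm}[\cite{MP}]\label{T_Main}
Suppose that $G$ is a second countable compact group, that $A$ is a simple
separable unital C*-algebra of infinite dimension, and that
$\af \colon G \to \Aut (A)$ has the tracial Rokhlin property with comparison.
\begin{enumerate}
\item
The algebras $A^{\af}$ and $C^* (G, A, \af)$ are simple, infinite dimensional,
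and stably isomorphic.
\item
Each of the following passes from $A$ to both $A^{\af}$ and $C^* (G, A, \af)$:
Property~(SP), infiniteness, pure infiniteness, tracial rank zero, and being
nuclear and $\cZ$-stable.
\item
Each of the following passes from $A$ to $A^{\af}$: tracial rank at most one,
the Popa property, and tracial $\cZ$-stability.
\item
If $A$ is stably finite, then $\rc (A^{\af}) \leq \rc (A)$.
\end{enumerate}
\end{thm}

The proof in~\cite{MP} begins with a central sequence characterization of the
property, which treats Rokhlin actions and algebras with Property~(SP)
separately. The lifting theorems of Choi--Effros and Arveson then lead to
approximately multiplicative maps $A \to A^{\af}$ (Theorem~2.17 there), and
the individual properties are transferred by perturbation arguments. The
crossed product is reached through the strong Arveson spectrum~\cite{GLP}, and
the radius of comparison through actions on matrix algebras and an argument
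from~\cite{AGP}. Further permanence properties are in \cite{TF}
and~\cite{ABMPS}, and \cite{FT} adapts the method to a version of the property
without projections.

In this paper we prove all of Theorem~\ref{T_Main}, and also Theorem~2.17
of~\cite{MP}, without those steps. There are three points.
\begin{itemize}
\item
Let $E$ be the average over~$G$, and let $c$ be the image, under a Rokhlin
map, of a bump function at the identity of~$G$. One estimate shows that the
maps $a \mapsto E (c a c)$ approximate a homomorphism from $A$ to the sequence
algebra of~$A^{\af}$. No completely positive map has to be lifted, and there
is no division into cases.
\item
This homomorphism shows that a Cuntz subequivalence in $A$ between invariant
elements holds in $A^{\af}$ up to an arbitrarily small summand. That one
inequality gives simplicity and pure infiniteness of $A^{\af}$, and the bound
on the radius of comparison.
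\item
An identity for characters shows directly that $A^{\af}$ is a full corner of
the crossed product. The condition $1 - p \precsim_{A^{\af}} p$, which is used
for this purpose in \cite{MP} and~\cite{TF}, turns out to be unnecessary.
\end{itemize}

Several ideas come from earlier work. Regarding $a \in A$ as the function
$g \mapsto \af_g (a)$ is the basis of the averaging in \cite{Ga17}
and~\cite{MP}, and our formula is a variant of the use of $E$ in Theorem~3.1
of~\cite{Ga19}. Working with an exact homomorphism into a sequence algebra is
the method of Barlak and Szab\'o~\cite{BS}, who treat Rokhlin actions of
compact groups. The closest work to ours is its tracial version, due to Lee
and Osaka~\cite{LO} and applied by them to finite groups and inclusions of
finite index. Lemmas \ref{L_Comp} and~\ref{L_Lift} are modelled on their
arguments, although we do not assume that the subalgebra is simple and do not
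use their dichotomy involving Property~(SP). Matrix coefficients of
irreducible representations are also used in Proposition~3.7 of~\cite{MP}. We
quote no result about Rokhlin properties in any proof. Apart from standard
facts, we need three general structure theorems, which are also needed
in~\cite{MP}. They are used only in Corollary~\ref{C_Cross} and are stated
just before it.

Section~\ref{S_Avg} contains the averaging estimate. Simplicity is proved in
Section~\ref{S_Simple}, and the other permanence properties in
Section~\ref{S_Perm}. We finish this section with notation and two elementary
lemmas.

\begin{ntn}\label{N_Seq}
For a C*-algebra $B$, set $B_{\I} = l^{\I} (\N, B) / c_0 (\N, B)$. The class
of $(b_n)_{n \in \N}$ is written $[b_n]$, and has norm
$\limsup_n \| b_n \|$. Constant sequences give an inclusion
$B \subseteq B_{\I}$. If $B \subseteq A$ is a C*-subalgebra, then so is
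$B_{\I} \subseteq A_{\I}$. Integrals over a compact group $G$ use normalized
Haar measure, and $\Lt_g (f) (h) = f (g^{-1} h)$ for $f \in C (G)$.
\end{ntn}

For $a, b \in M_{\I} (B)_{+}$, the relation $a \precsim_B b$ means that $a$ is
a limit of elements $v^* b v$ with $v \in M_{\I} (B)$. We write
$1_m \otimes a$ for the direct sum of $m$ copies of~$a$. The following facts,
for which see \cite{Rr} and Section~2 of~\cite{KR}, are used without comment.
If $a \leq b$, or if $a$ is in the hereditary subalgebra generated by~$b$,
then $a \precsim b$. The elements $c^* c$ and $c c^*$ are Cuntz equivalent. We
have $a + b \precsim a \oplus b$, with equivalence when $a b = 0$. If
$\| a - b \| < \ep$ then $(a - \ep)_{+} \precsim b$, and if
$(a - \ep)_{+} \precsim b$ for all $\ep > 0$ then $a \precsim b$. A projection
is subequivalent to $b$ exactly when it is Murray--von Neumann equivalent to a
projection in the hereditary subalgebra generated by~$b$.

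\begin{lem}\label{L_Down}
Let $(a_n)_{n \in \N}$ be a bounded sequence in $M_k (B)_{+}$, let
$b \in M_k (B)_{+}$, and suppose that $[a_n] \precsim_{B_{\I}} b$. Then for
each $\ep > 0$ we have $(a_n - \ep)_{+} \precsim_B b$ for all large~$n$. In
particular, $a_n \precsim_B b$ for all large $n$ if the sequence is constant
or consists of projections.
\end{lem}

\begin{proof}
Choose $v_n \in M_k (B)$ with $\limsup_n \| v_n^* b v_n - a_n \| < \ep$.
\end{proof}

The next lemma is well known; compare Lemmas 2.4 and~2.6 of~\cite{Ph14}.

\begin{lem}\label{L_Small}
Let $B$ be simple, unital, and infinite dimensional. Let
$a, b \in M_k (B)_{+}$ be nonzero, and let $m \in \N$. Then
$\ov{a M_k (B) a}$ contains a positive element $z$ of norm one such that
$1_m \otimes z \precsim_B b$. In particular, taking $a = 1_B \oplus 0$, there
is $y \in B_{+} \SM \{ 0 \}$ with $1_m \otimes y \precsim_B b$.
\end{lem}

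\begin{proof}
The algebra $\ov{b M_k (B) b}$ is infinite dimensional, since otherwise
$M_k (B)$ would have a minimal projection and be a matrix algebra. So it
contains nonzero orthogonal positive elements $b_1, \ldots, b_m$. Set
$z_0 = a$. Given $z_{j - 1} \neq 0$, simplicity provides $c \in M_k (B)$ such
that $z_j = z_{j - 1} c^* b_j c z_{j - 1}$ is nonzero. Then
$z = z_m / \| z_m \|$ is in $\ov{a M_k (B) a}$, and $z \precsim_B b_j$ for
every~$j$.
\end{proof}

\section{The tracial Rokhlin property with comparison and
averaging}\label{S_Avg}

In this section we recall the definition and construct homomorphisms from $A$
to $(A^{\af})_{\I}$. The construction is Proposition~\ref{P_Avg}, and the form
in which we use it is Corollary~\ref{C_Split}.

\begin{dfn}[\cite{MP}, Definition~2.4]\label{D_TRPC}
With $G$ and $A$ as in Theorem~\ref{T_Main}, consider an action
$\af \colon G \to \Aut (A)$. It has the \emph{tracial Rokhlin property with
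comparison} if, given finite sets $F \subseteq A$ and $S \subseteq C (G)$, a
number $\ep > 0$, an element $x \in A_{+}$ of norm one, and a nonzero element
$y \in (A^{\af})_{+}$, one can find a projection $p \in A^{\af}$ and a unital
completely positive map $\ph \colon C (G) \to p A p$ satisfying:
\begin{enumerate}
\item\label{I_Approx}
For $f, f' \in S$ and $a \in F$, each of the numbers
\[
\| \ph (f f') - \ph (f) \ph (f') \|, \quad
\| [\ph (f), a] \|, \quad
\sup_{g \in G} \| \af_g (\ph (f)) - \ph (\Lt_g (f)) \|
\]
is less than~$\ep$.
\item\label{I_x}
$1 - p \precsim_A x$.
\item\label{I_y}
$1 - p \precsim_{A^{\af}} y$.
\item\label{I_p}
$1 - p \precsim_{A^{\af}} p$.
\item\label{I_Norm}
$\| p x p \| > 1 - \ep$.
\end{enumerate}
\end{dfn}

\begin{ntn}\label{N_Stand}
For the rest of the paper, $G$, $A$, and $\af$ satisfy the hypotheses of
Theorem~\ref{T_Main}. We set $B = A^{\af}$, and we let $E \colon A \to B$ be
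the conditional expectation $E (a) = \int_G \af_g (a) \, d g$.

A \emph{Rokhlin sequence} consists of nonzero projections $p_n \in B$ and
unital completely positive maps $\ph_n \colon C (G) \to p_n A p_n$ such that,
for all $f, f' \in C (G)$ and $a \in A$, the three numbers in Definition
\ref{D_TRPC}(\ref{I_Approx}), computed for $\ph_n$, tend to zero. Apply the
definition to increasing finite sets with dense unions in $A$ and $C (G)$,
with tolerances tending to zero. Since the maps are contractive, this produces
a Rokhlin sequence. Moreover, we can require every $p_n$ to satisfy
(\ref{I_x})--(\ref{I_Norm}) for prescribed $x$, $y$, and~$\ep$.
\end{ntn}

\begin{prp}\label{P_Avg}
Let $(p_n, \ph_n)_{n \in \N}$ be a Rokhlin sequence, and set $p = [p_n]$. Then
$p$ commutes with~$A$, and there is an injective homomorphism
$\psi \colon A \to B_{\I}$ such that $\psi (b) = p b$ for $b \in B$. Moreover,
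if $f \in C (G)_{+}$ satisfies $\int_G f (g)^2 \, d g = 1$, and
$c_n = \ph_n (f)$, then for all $a \in A$ we have
\begin{equation}\label{Eq_Avg}
\bigl\| \psi (a) - [E (c_n a c_n)] \bigr\|
 \leq \sup \bigl\{ \| \af_g (a) - a \| \colon f (g) \neq 0 \bigr\}.
\end{equation}
\end{prp}

\begin{proof}
The map $f \mapsto [\ph_n (f)]$ is a homomorphism from $C (G)$ to
$A_{\I} \cap A'$ which sends $1$ to~$p$. So there is a homomorphism $\eta$
from $C (G, A) = C (G) \otimes A$ to $A_{\I}$ with
$\eta (f \otimes a) = [\ph_n (f) a]$. Define $\psi \colon A \to A_{\I}$ by
\[
\psi (a) = \eta \bigl( h \mapsto \af_h (a) \bigr).
\]
This is a homomorphism, and $\psi (b) = p b$ for $b \in B$. It is injective
because $A$ is simple and $p \neq 0$.

Let $f$ be as in the statement, and write $f_g = \Lt_g (f)$. The map
$g \mapsto \bigl( \ph_n (f_g) \af_g (a) \ph_n (f_g) \bigr)_{n \in \N}$ is norm
continuous from $G$ to $l^{\I} (\N, A)$, so its integral can be computed
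coordinatewise and commutes with the quotient map. Since
$\| \af_g (c_n) - \ph_n (f_g) \| \to 0$ uniformly in~$g$, we get
\[
[E (c_n a c_n)]
 = \biggl[ \int_G \ph_n (f_g) \af_g (a) \ph_n (f_g) \, d g \biggr]
 = \eta \biggl( \int_G f_g^2 \otimes \af_g (a) \, d g \biggr).
\]
The value at $h \in G$ of the last integral is
$\int_G f (g)^2 \af_{h g^{-1}} (a) \, d g$. Now~(\ref{Eq_Avg}) follows from
$\| \af_{h g^{-1}} (a) - \af_h (a) \| = \| \af_g (a) - a \|$.

The right side of~(\ref{Eq_Avg}) is as small as we like if $f$ is supported
near the identity. Since $[E (c_n a c_n)]$ is in the closed subalgebra
$B_{\I}$, so is $\psi (a)$.
\end{proof}

\begin{cor}\label{C_Split}
For each $y \in B_{+} \SM \{ 0 \}$ there is an injective homomorphism
$\psi \colon A \to B_{\I}$ such that, with $p = \psi (1)$, we have
$1 - p \precsim_{B_{\I}} y$ and $\psi (b) = p b = b p$ for all $b \in B$.
\end{cor}

\begin{proof}
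Assume $\| y \| = 1$, and apply Proposition~\ref{P_Avg} to a Rokhlin sequence
with $1 - p_n \precsim_B (y - \frac{1}{2})_{+}$. There are $v_n \in B$ such
that $v_n^* v_n = 1 - p_n$ and $v_n v_n^*$ is in the hereditary subalgebra
generated by $(y - \frac{1}{2})_{+}$. Then
$v_n v_n^* \leq \chi_{(1/2, 1]} (y) \leq 2 y$. So $v = [v_n]$ satisfies
$1 - p = v^* (v v^*) v \leq 2 v^* y v$.
\end{proof}

\begin{rmk}\label{R_Hyp}
Sections \ref{S_Simple} and~\ref{S_Perm} use only Corollary~\ref{C_Split} and
the existence of a Rokhlin sequence. Thus Theorem~\ref{T_Main} remains true if
conditions (\ref{I_x}), (\ref{I_p}), and~(\ref{I_Norm}) of
Definition~\ref{D_TRPC} are replaced by the requirement $p \neq 0$.
\end{rmk}

The estimate~(\ref{Eq_Avg}) also gives the main technical theorem
of~\cite{MP}, with explicit maps. We will not need it later.

\begin{thm}[\cite{MP}, Theorem~2.17]\label{T_UCP}
Let $\ep$, $x$, and $y$ be as in Definition~\ref{D_TRPC}, let $N \in \N$, and
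let $F \subseteq A$ be compact. Then there are a projection $q \in B$ which
satisfies (\ref{I_x})--(\ref{I_Norm}) of that definition, and a unital
completely positive map $\theta \colon A \to q B q$, such that:
\begin{enumerate}
\item\label{I_Mult}
$\| \theta (a_1 \cdots a_m) - \theta (a_1) \cdots \theta (a_m) \| < \ep$ for
$m \leq N$ and $a_1, \ldots, a_m \in F$.
\item
$\| [q, a] \| < \ep$ and $\| \theta (a) \| > \| a \| - \ep$ for $a \in F$.
\item\label{I_Fix}
$\| \theta (b) - q b q \| < \ep$ for $b \in F \cap B$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a Rokhlin sequence whose projections satisfy
(\ref{I_x})--(\ref{I_Norm}). Choose $M \geq 1$ bounding $F$, and $\dt > 0$
with $(1 + N M^{N - 1}) \dt < \ep$. The products of at most $N$ elements of
$F$ form a compact set~$K$. Choose $f$ so that the right side
of~(\ref{Eq_Avg}) is at most $\dt$ for all $a \in K$.

Putting $a = 1$ in~(\ref{Eq_Avg}) gives $\| E (c_n^2) - p_n \| \to 0$. After
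discarding finitely many terms, we can form $d_n = E (c_n^2)^{- 1/2}$ in
$p_n B p_n$. The maps
\[
\theta_n (a) = d_n E (c_n a c_n) d_n
\]
from $A$ to $p_n B p_n$ are unital and completely positive, and
$\| [\theta_n (a)] - \psi (a) \| \leq \dt$ for $a \in K$. As $\psi$ is a
homomorphism, the left sides of (\ref{I_Mult}) and~(\ref{I_Fix}), computed for
$\theta_n$ and $p_n$, have upper limit at most $(1 + N M^{N - 1}) \dt$. Also
$\| [p_n, a] \| \to 0$. As $\psi$ is isometric,
$\limsup_n \| \theta_n (a) \| \geq \| a \| - \dt$ for $a \in F$. The same
holds along every subsequence, because subsequences of Rokhlin sequences are
Rokhlin sequences, so it holds for the lower limit. All these expressions are
equicontinuous in the elements of the compact set~$F$. Hence $q = p_n$ and
$\theta = \theta_n$ work for large~$n$.
\end{proof}

\section{Simplicity of the fixed point algebra and the crossed
product}\label{S_Simple}

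We first compare Cuntz subequivalence in $A$ and in~$B$. Simplicity of $B$ is
an immediate consequence, and is in turn used for the crossed product.

\begin{lem}\label{L_Comp}
Let $a \in M_k (B)_{+}$ and $b \in M_{\I} (B)_{+}$ satisfy $a \precsim_A b$.
Then $a \precsim_B b \oplus (1_k \otimes y)$ for every
$y \in B_{+} \SM \{ 0 \}$.
\end{lem}

\begin{proof}
Take $\psi$ and $p$ as in Corollary~\ref{C_Split}, and apply $\psi$ entrywise
to matrices. Over $B_{\I}$ we have $\psi (a) \precsim \psi (b) \leq b$ and
\[
0 \leq a - \psi (a) \leq \| a \| \bigl( 1_k \otimes (1 - p) \bigr)
 \precsim 1_k \otimes y.
\]
Add these relations and use Lemma~\ref{L_Down}.
\end{proof}

\begin{thm}\label{T_Simple}
The algebra $B$ is simple and infinite dimensional.
\end{thm}

\begin{proof}
Let $y \in B_{+} \SM \{ 0 \}$. Since $A$ is simple and unital,
$1 \precsim_A 1_m \otimes y$ for some~$m$. By Lemma~\ref{L_Comp},
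$1 \precsim_B 1_{m + 1} \otimes y$. So $y$ generates $B$ as an ideal.

If $B$ were finite dimensional, limits along free ultrafilters would be a
separating family of homomorphisms $B_{\I} \to B$. Since the simple algebra
$A$ embeds in $B_{\I}$, it would embed in~$B$, which is impossible.
\end{proof}

Set $D = C^* (G, A, \af)$, and let $u_g \in M (D)$ be the canonical unitaries.
A function $\xi \in C (G, A)$ is identified with
$\int_G \xi (g) u_g \, d g \in D$, whose norm is at most
$\int_G \| \xi (g) \| \, d g$. The projection $e = \int_G u_g \, d g \in D$
satisfies $u_g e = e$ and $e a e = E (a) e$, and it commutes with~$B$. Hence,
as observed in~\cite{Rs}, the map $b \mapsto b e$ is an isomorphism from $B$
to $e D e$.

\begin{thm}\label{T_Cross}
The projection $e$ is full in~$D$. Consequently $D$ is simple and is stably
isomorphic to~$B$.
\end{thm}

\begin{proof}
Let $I$ be the closed ideal of $D$ generated by~$e$. Let $\pi$ be an
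irreducible unitary representation of~$G$, with dimension~$d$, matrix entries
$\pi_{j, k} \in C (G)$, and character~$\chi$. Then
$z_{\pi} = d \int_G \chi (g) u_g \, d g$ is a projection in $D$ which commutes
with~$B$. By the Peter--Weyl Theorem, sums of these projections form an
approximate identity for $C^* (G)$, hence for~$D$. So it suffices to show that
$z_{\pi} \in I$.

Taking the trace of $\pi (h) \pi (g^{-1} h)^* = \pi (g)$ gives the following
identity in $C (G)$:
\[
\sum_{j, k} \pi_{j, k} \cdot \Lt_g (\ov{\pi_{j, k}}) = \chi (g) \cdot 1.
\]
Take a Rokhlin sequence, and set
$w_n = d \sum_{j, k} \ph_n (\pi_{j, k}) \, e \, \ph_n (\ov{\pi_{j, k}})
\in I$. As a function on~$G$,
\[
w_n (g)
 = d \sum_{j, k} \ph_n (\pi_{j, k})
     \af_g \bigl( \ph_n (\ov{\pi_{j, k}}) \bigr).
\]
These functions are uniformly bounded, and the identity shows that
$w_n (g) - d \chi (g) p_n \to 0$ for each~$g$. By dominated convergence,
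$\| w_n - p_n z_{\pi} \| \to 0$. For large $n$, the projection $p_n z_{\pi}$
is therefore at distance less than $1$ from~$I$, and so belongs to~$I$. Thus
the homomorphism $b \mapsto b z_{\pi} + I$ from $B$ to $D / I$ vanishes on
$p_n \neq 0$. Since $B$ is simple, it vanishes on~$1$, that is,
$z_{\pi} \in I$.

Now $D$ has the simple full corner $e D e \cong B$, so $D$ is simple. A
separable C*-algebra is stably isomorphic to each of its full
corners~\cite{Br}.
\end{proof}

\section{Permanence properties}\label{S_Perm}

The first two theorems of this section come from Lemma~\ref{L_Comp}, and the
others from lifting elements or homomorphisms from $B_{\I}$. By
Theorem~\ref{T_Simple}, Lemma~\ref{L_Small} now applies to~$B$. The crossed
product is treated at the end.

Recall that an infinite dimensional simple unital C*-algebra is purely
infinite if and only if $1 \precsim x$ for every nonzero positive element~$x$.

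\begin{thm}\label{T_PI}
If $A$ is purely infinite, then so is~$B$.
\end{thm}

\begin{proof}
Given $x \in B_{+} \SM \{ 0 \}$, choose $y \in B_{+} \SM \{ 0 \}$ with
$y \oplus y \precsim_B x$. Since $1 \precsim_A y$, Lemma~\ref{L_Comp} gives
$1 \precsim_B y \oplus y \precsim_B x$.
\end{proof}

Let $\QT (A)$ be the set of normalized $2$-quasitraces on~$A$, which is
nonempty when $A$ is stably finite. For $\tau \in \QT (A)$, the function
$d_{\tau} (a) = \lim_n \tau (a^{1/n})$ on $M_{\I} (A)_{+}$ is additive on
direct sums and monotone for $\precsim_A$; see~\cite{BH}. The algebra $A$ has
\emph{$r$-comparison} if $a \precsim_A b$ whenever
$d_{\tau} (a) + r < d_{\tau} (b)$ for all $\tau \in \QT (A)$, and $\rc (A)$ is
the infimum of such $r > 0$. The idea of reserving a small piece of $b$ in the
next proof is familiar from~\cite{Ph14}.

\begin{thm}\label{T_rc}
If $A$ is stably finite, then $\rc (B) \leq \rc (A)$.
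\end{thm}

\begin{proof}
Suppose $A$ has $r$-comparison, and let $m \in \N$. We show that $B$ has
$(r + \frac{1}{m})$-comparison. Let $a, b \in M_k (B)_{+}$ satisfy
$d_{\tau} (a) + r + \frac{1}{m} < d_{\tau} (b)$ for all $\tau \in \QT (B)$. By
restriction, this holds for all $\tau \in \QT (A)$. In particular, $b \neq 0$.

By Lemma~\ref{L_Small}, there is a positive element $z \in \ov{b M_k (B) b}$
of norm one with $1_m \otimes z \precsim_B 1_B$. Set
\[
h = \min (2 z, 1), \qquad z_0 = \bigl( z - \tfrac{1}{2} \bigr)_{+},
\qquad b_0 = (1 - h) b (1 - h).
\]
Since $h z_0 = z_0$, the elements $b_0$ and $z_0$ are orthogonal. Both are in
$\ov{b M_k (B) b}$, so $b_0 \oplus z_0 \precsim_B b$. On the other hand,
\[
b = b^{1/2} (1 - h)^2 b^{1/2} + b^{1/2} (2 h - h^2) b^{1/2}
 \precsim_B b_0 \oplus z.
\]
Thus $d_{\tau} (a) + r < d_{\tau} (b) - \frac{1}{m} \leq d_{\tau} (b_0)$ for
all $\tau \in \QT (A)$, whence $a \precsim_A b_0$. Choose
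$y \in B_{+} \SM \{ 0 \}$ with $1_k \otimes y \precsim_B z_0$.
Lemma~\ref{L_Comp} gives $a \precsim_B b_0 \oplus z_0 \precsim_B b$.
\end{proof}

A C*-algebra has \emph{Property~(SP)} if each nonzero positive element has a
nonzero projection in the hereditary subalgebra it generates.

\begin{thm}\label{T_SP}
If $A$ has Property~(SP), then so does~$B$. If $A$ is infinite, then so
is~$B$.
\end{thm}

\begin{proof}
Take $\psi$ and $p$ from Corollary~\ref{C_Split}, with $y = 1$.

Suppose $A$ has Property~(SP). Let $x \in B_{+} \SM \{ 0 \}$, and choose a
nonzero projection $q \precsim_A x$. Write $\psi (q) = [q_n]$ with projections
$q_n \in B$. Infinitely many of them are nonzero. Since
$\psi (q) \precsim_{B_{\I}} \psi (x) \leq x$, Lemma~\ref{L_Down} gives
$q_n \precsim_B x$ for all large~$n$.

Suppose $s \in A$ is a nonunitary isometry. Then $\psi (s) + 1 - p$ is a
nonunitary isometry $[v_n]$ in $B_{\I}$. For large $n$, the elements
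$v_n (v_n^* v_n)^{- 1/2}$ are isometries in $B$ which represent the same
class. They cannot all be unitary.
\end{proof}

Let $\cJ_0$ be the class of finite dimensional C*-algebras, and let $\cJ_1$ be
the class of finite direct sums of algebras $M_r$ and $C ([0, 1], M_r)$. The
algebras in $\cJ_1$, and the cones $C_0 ((0, 1]) \otimes M_m$, are
semiprojective (\cite{Lo}, Chapters 10, 14, and~16). We use only the
consequence that every homomorphism from one of them to $B_{\I}$ lifts to a
homomorphism to $l^{\I} (\N, B)$.

\begin{lem}\label{L_Lift}
Let $x, y \in B_{+} \SM \{ 0 \}$ satisfy $y \oplus y \precsim_B x$. Let $C$ be
in $\cJ_1$ or be a cone over a matrix algebra, and let $\rho \colon C \to A$
be a homomorphism. Then there are homomorphisms $\rho_n \colon C \to B$ with
the following properties.
\begin{enumerate}
\item\label{I_Norms}
For $c, c' \in C$ and $b \in B$, the upper limits of
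\[
\| \rho_n (c) \|, \qquad \| [\rho_n (c), b] \|, \qquad
\| \rho_n (c) b \rho_n (c) - \rho_n (c') \|
\]
are equal to the same expressions with $\rho$ in place of~$\rho_n$.
\item\label{I_Rest}
If $c \in C$ is a positive contraction with $1 - \rho (c) \precsim_A y$, and
$\dt > 0$, then $(1 - \rho_n (c) - \dt)_{+} \precsim_B x$ for all large~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\psi$ and $p$ from Corollary~\ref{C_Split}, and let
$(\rho_n)_{n \in \N}$ be a lift of $\psi \circ \rho$. Part~(\ref{I_Norms})
holds because $\psi$ is isometric and satisfies $\psi (a) b = \psi (a b)$ and
$b \psi (a) = \psi (b a)$ for $a \in A$ and $b \in B$. For~(\ref{I_Rest}),
over $B_{\I}$ we have
\[
[1 - \rho_n (c)] = (1 - p) + \psi (1 - \rho (c))
 \precsim y \oplus \psi (y) \precsim y \oplus y \precsim x.
\]
Apply Lemma~\ref{L_Down}.
\end{proof}

\begin{dfn}\label{D_TR}
Let $k \in \{ 0, 1 \}$. A simple separable unital C*-algebra $P$ has
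\emph{tracial rank at most~$k$} (\cite{Ln}, Definition~3.6.2) if, given a
finite set $F \subseteq P$, $\ep > 0$, and $x \in P_{+} \SM \{ 0 \}$, there is
a subalgebra $C \subseteq P$ in $\cJ_k$, with unit $q \neq 0$, such that
$1 - q \precsim_P x$ and
\[
\| [q, a] \| < \ep \qquad \mbox{and} \qquad \dist (q a q, C) < \ep
\]
for all $a \in F$. The \emph{Popa property} is the case $k = 0$ without the
condition $1 - q \precsim_P x$.
\end{dfn}

\begin{thm}\label{T_TR}
Let $k \in \{ 0, 1 \}$. If $A$ has tracial rank at most~$k$, then so does~$B$.
If $A$ has the Popa property, then so does~$B$.
\end{thm}

\begin{proof}
Let $F \subseteq B$ be finite, let $\ep > 0$, and let
$x \in B_{+} \SM \{ 0 \}$. Choose $y \in B_{+} \SM \{ 0 \}$ with
$y \oplus y \precsim_B x$. Apply Definition~\ref{D_TR} in $A$ to $F$, $\ep$,
and~$y$, getting $C$ and~$q$. Apply Lemma~\ref{L_Lift} to the inclusion of $C$
in~$A$. The projections $q_n = \rho_n (q)$ are nonzero for infinitely
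many~$n$. For all large $n$ and all $b \in F$,
\[
1 - q_n \precsim_B x, \qquad \| [q_n, b] \| < \ep, \qquad
\dist (q_n b q_n, \, \rho_n (C)) < \ep.
\]
Fix such an $n$ with $q_n \neq 0$. If $k = 0$, then $\rho_n (C) \in \cJ_0$ and
we are done. Leaving out the conditions on $1 - q$ and $1 - q_n$ proves the
statement about the Popa property.

If $k = 1$, then $\rho_n (C)$ is a finite direct sum of algebras $C (X, M_r)$
with $X \subseteq [0, 1]$ closed. It remains to approximate finite subsets of
$C (X, M_r)$ by elements of unital subalgebras in~$\cJ_1$. Divide $[0, 1]$
into $N$ equal closed intervals~$J$, and define $\kappa \colon X \to [0, 1]$
on each $X \cap J$ as follows. If $J \subseteq X$, take the identity.
Otherwise choose $t \in J \SM X$, and send the points on either side of $t$ to
the endpoint of $J$ on that side. Then $\kappa$ is continuous, it moves points
by at most $1 / N$, and $\kappa (X)$ is a finite union of points and closed
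intervals. So the functions $f \circ \kappa$, for $f \in C ([0, 1], M_r)$,
form a unital subalgebra of $C (X, M_r)$ isomorphic to
$C (\kappa (X), M_r) \in \cJ_1$. Every element of $C (X, M_r)$ has the form
$f |_X$, and $f \circ \kappa \to f |_X$ uniformly as $N \to \I$.
\end{proof}

\begin{dfn}[\cite{HO}, Definition~2.1]\label{D_TZ}
A unital C*-algebra $P \not\cong \C$ is \emph{tracially $\cZ$-stable} if,
given a finite set $F \subseteq P$, $\ep > 0$, $m \in \N$, and
$x \in P_{+} \SM \{ 0 \}$, there is a completely positive contractive order
zero map $\sigma \colon M_m \to P$ such that $1 - \sigma (1) \precsim_P x$ and
$\| [\sigma (w), a] \| < \ep$ for all $a \in F$ and all $w \in M_m$ of norm
one.
\end{dfn}

Let $\iota \in C_0 ((0, 1])$ be the identity function. By Corollary~4.1
of~\cite{WZ}, the completely positive contractive order zero maps on $M_m$ are
exactly the maps $w \mapsto \rho (\iota \otimes w)$ with $\rho$ a homomorphism
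on $C_0 ((0, 1]) \otimes M_m$.

\begin{thm}\label{T_TZ}
If $A$ is tracially $\cZ$-stable, then so is~$B$.
\end{thm}

\begin{proof}
Let $F$, $\ep$, $m$, and $x$ be given for~$B$. We may assume that $F$ is in
the unit ball and $\ep < 1$. Choose $y \in B_{+} \SM \{ 0 \}$ with
$y \oplus y \precsim_B x$. Apply Definition~\ref{D_TZ} in $A$ to $F$,
$\ep / 2$, $m$, and~$y$, getting $\sigma (w) = \rho (\iota \otimes w)$. Let
$\rho_n$ be as in Lemma~\ref{L_Lift}. Set $\dt = \ep / 5$ and
$f = \min (\iota / (1 - \dt), \, 1)$, so that $\| f - \iota \| \leq \dt$. The
maps $\sigma_n (w) = \rho_n (f \otimes w)$ are completely positive,
contractive, and of order zero. For large~$n$,
\[
1 - \sigma_n (1)
 = (1 - \dt)^{-1} \bigl( 1 - \rho_n (\iota \otimes 1) - \dt \bigr)_{+}
 \precsim_B x.
\]
For $b \in F$ and $\| w \| = 1$,
\[
\limsup_n \| [\sigma_n (w), b] \| = \| [\rho (f \otimes w), b] \|
 \leq \frac{\ep}{2} + 2 \dt < \ep.
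\]
The unit sphere of $M_m$ is compact and the $\sigma_n$ are contractive, so one
large $n$ works for all $w$ and~$b$.
\end{proof}

For the last result we quote the following, none of which concerns group
actions.
\begin{enumerate}
\item[(a)]
A simple separable unital nuclear C*-algebra is $\cZ$-stable if and only if it
is tracially $\cZ$-stable (\cite{HO}, Proposition~2.2 and Theorem~4.1).
\item[(b)]
For separable C*-algebras, $\cZ$-stability is invariant under stable
isomorphism (\cite{TW}, Corollary~3.2).
\item[(c)]
A simple C*-algebra which is Morita equivalent to a simple unital C*-algebra
of tracial rank zero has tracial rank zero (\cite{FG}, Theorem~A.24).
\end{enumerate}

\begin{cor}\label{C_Cross}
If $A$ is nuclear and $\cZ$-stable, then so are $B$ and~$D$. Property~(SP),
infiniteness, pure infiniteness, and tracial rank zero each pass from $A$
to~$D$.
\end{cor}

\begin{proof}
If $A$ is nuclear, then so is the range $B$ of the conditional
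expectation~$E$, and hence so is the stably isomorphic algebra~$D$. The first
statement now follows from Theorem~\ref{T_TZ}, (a), and~(b). For tracial rank
zero, use Theorem~\ref{T_TR}, Theorem~\ref{T_Cross}, and~(c).

If $A$ is infinite, then $e$ is an infinite projection by Theorem~\ref{T_SP}.
Finally, let $x \in D_{+} \SM \{ 0 \}$. Since $D$ is simple, there is
$c \in D$ such that $x_0 = e c^* x c e$ is nonzero. We have
$x_0 \in e D e \cong B$ and $x_0 \precsim_D x$. If $A$ has Property~(SP),
Theorem~\ref{T_SP} provides a nonzero projection subequivalent to~$x_0$. If
$A$ is purely infinite, Theorem~\ref{T_PI} gives $e \precsim_D x_0$. So
$\ov{x D x}$ contains a nonzero projection in the first case, and an infinite
projection in the second.
\end{proof}

Part~(1) of Theorem~\ref{T_Main} is Theorems \ref{T_Simple}
and~\ref{T_Cross}. Part~(2) is Theorems \ref{T_PI}, \ref{T_SP},
and~\ref{T_TR} together with Corollary~\ref{C_Cross}. Part~(3) is Theorems
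\ref{T_TR} and~\ref{T_TZ}, and part~(4) is Theorem~\ref{T_rc}.

\begin{thebibliography}{99}

\bibitem{ABMPS}
D.~Archey, J.~Buck, J.~Mohammadkarimi, N.~C. Phillips, and A.~Seth,
\emph{Pureness of certain crossed product C*-algebras},
preprint, arXiv:2604.10080.

\bibitem{AGP}
M.~A. Asadi-Vasfi, N.~Golestani, and N.~C. Phillips,
\emph{The Cuntz semigroup and the radius of comparison of the crossed product
by a finite group}, Ergodic Theory Dynam. Systems \textbf{41} (2021),
3541--3592.

\bibitem{BS}
S.~Barlak and G.~Szab\'o,
\emph{Sequentially split $*$-homomorphisms between C*-algebras},
Internat. J. Math. \textbf{27} (2016), 1650105.

\bibitem{BH}
B.~Blackadar and D.~Handelman,
\emph{Dimension functions and traces on C*-algebras},
J. Funct. Anal. \textbf{45} (1982), 297--340.

\bibitem{Br}
L.~G. Brown,
\emph{Stable isomorphism of hereditary subalgebras of C*-algebras},
Pacific J. Math. \textbf{71} (1977), 335--348.

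\bibitem{FT}
X.~Fang and H.~Tian,
\emph{Crossed products by compact group actions with the weak tracial Rokhlin
property}, preprint, arXiv:2508.06844.

\bibitem{FG}
M.~Forough and N.~Golestani,
\emph{The weak tracial Rokhlin property for finite group actions on simple
C*-algebras}, Doc. Math. \textbf{25} (2020), 2507--2552.

\bibitem{Ga17}
E.~Gardella,
\emph{Crossed products by compact group actions with the Rokhlin property},
J. Noncommut. Geom. \textbf{11} (2017), 1593--1626.

\bibitem{Ga19}
E.~Gardella,
\emph{Compact group actions with the Rokhlin property},
Trans. Amer. Math. Soc. \textbf{371} (2019), 2837--2874.

\bibitem{GLP}
E.~C. Gootman, A.~J. Lazar, and C.~Peligrad,
\emph{Spectra for compact group actions},
J. Operator Theory \textbf{31} (1994), 381--399.

\bibitem{HO}
I.~Hirshberg and J.~Orovitz,
\emph{Tracially $\cZ$-absorbing C*-algebras},
J. Funct. Anal. \textbf{265} (2013), 765--785.

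\bibitem{HW}
I.~Hirshberg and W.~Winter,
\emph{Rokhlin actions and self-absorbing C*-algebras},
Pacific J. Math. \textbf{233} (2007), 125--143.

\bibitem{KR}
E.~Kirchberg and M.~R{\o}rdam,
\emph{Non-simple purely infinite C*-algebras},
Amer. J. Math. \textbf{122} (2000), 637--666.

\bibitem{LO}
H.~H. Lee and H.~Osaka,
\emph{Tracially sequentially-split $*$-homomorphisms between C*-algebras},
arXiv:1707.07377.

\bibitem{Ln}
H.~Lin,
\emph{An Introduction to the Classification of Amenable C*-Algebras},
World Scientific, River Edge NJ, 2001.

\bibitem{Lo}
T.~A. Loring,
\emph{Lifting Solutions to Perturbing Problems in C*-Algebras},
Fields Institute Monographs~8, Amer. Math. Soc., Providence RI, 1997.

\bibitem{MP}
J.~Mohammadkarimi and N.~C. Phillips,
\emph{Compact group actions with the tracial Rokhlin property},
arXiv:2110.12135. Numbering refers to the version dated 14~June 2022.

\bibitem{Ph11}
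N.~C. Phillips,
\emph{The tracial Rokhlin property for actions of finite groups on
C*-algebras}, Amer. J. Math. \textbf{133} (2011), 581--636.

\bibitem{Ph14}
N.~C. Phillips,
\emph{Large subalgebras}, preprint, arXiv:1408.5546.

\bibitem{Rr}
M.~R{\o}rdam,
\emph{On the structure of simple C*-algebras tensored with a UHF-algebra,~II},
J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{Rs}
J.~Rosenberg,
\emph{Appendix to O.~Bratteli's paper on ``Crossed products of UHF
algebras''}, Duke Math. J. \textbf{46} (1979), 25--26.

\bibitem{TF}
H.~Tian and X.~Fang,
\emph{Some permanence properties for crossed products by compact group actions
with the tracial Rokhlin property}, arXiv:2211.07397.

\bibitem{TW}
A.~S. Toms and W.~Winter,
\emph{Strongly self-absorbing C*-algebras},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\bibitem{WZ}
W.~Winter and J.~Zacharias,
\emph{Completely positive maps of order zero},
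M\"unster J. Math. \textbf{2} (2009), 311--324.

\end{thebibliography}

\end{document}
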